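\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\distD}{\mathcal{D}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\brev}{\mathrm{BRev}(\distD)}
\newcommand{\bkrev}[1]{\mathrm{Buy}^{#1}\mathrm{Rev}(\distD)}
\newcommand{\Lot}{\mathrm{Lot}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title{A Short Proof That Fine-Grained Buy-Many Mechanisms \\ Are Not Much Better Than Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism is buy-$k$ incentive-compatible if the buyer cannot gain by combining up to $k$ entries of its menu. Assadi, Kher, Li and Schvartzman proved that, for an additive buyer with arbitrarily correlated values over $n$ items, a buy-$n$ mechanism earns at most $O(n^2)$ times the revenue of selling the grand bundle.

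We derive this theorem from two incentive inequalities and Myerson's theorem for one item. The proof takes a few lines and improves the factor to $4n$, which is optimal up to the constant. For monotone valuations, where the known factor was $O(n^2 2^n)$, the same proof gives $4n^2$ and a refinement gives $7n$.
\end{abstract}

\section{Introduction}

How much revenue does a seller give up by posting one price for everything? With a single item she gives up nothing~\cite{Myerson81}. With two or more correlated items, a menu of lotteries can earn infinitely more than the best price for the grand bundle~\cite{BCKW15,HN19}. Such menus depend on the buyer being limited to one purchase, and a buyer who can come back is harder to overcharge.

\begin{example}
\label{ex:pen}
A shop offers a pen for \$3, a notebook for \$5, and the pair for \$12. A customer who may shop twice never pays \$12. More generally, if a deterministic menu over $n$ items allows $n$ purchases, a customer can take the cheapest entry containing each item he wants. The sum of these prices caps what he pays.
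\end{example}

Assadi, Kher, Li and Schvartzman~\cite{AKLS23} introduced buy-$k$ mechanisms to study a buyer who makes at most $k$ purchases. Their main theorem is that, for an additive buyer, the optimal buy-$n$ revenue $\bkrev{n}$ is at most $O(n^2)$ times the bundling revenue $\brev$.

Their proof is far longer than Example~\ref{ex:pen}, because lotteries leave no obvious ``cheapest entry containing an item''. It discards the low prices, sorts the others into geometric bins, keeps every second bin and picks a representative buyer in each. It then bounds the revenue ratio by a quantity called the menu gap, and bounds the menu gap by a telescoping sum.

\begin{question}
\label{q:main}
Can the reasoning of Example~\ref{ex:pen} be applied directly to a menu of lotteries?
\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q:main} in the affirmative, and the direct argument gives a better bound.

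\begin{theorem}
\label{thm:main}
Let $\distD$ be any distribution of additive valuations over $n$ items. Then
\[
4n \cdot \brev \geq \bkrev{n}.
\]
\end{theorem}

This implies the main theorem of~\cite{AKLS23}, in the same model and with no assumption on the distribution or on the size of the menu. No factor below $n$ is possible, by an example of Hart and Nisan~\cite{HN19} that we recall in Appendix~\ref{app:lower}.

Additivity enters only one line of the proof. Changing that line handles monotone valuations, for which~\cite{AKLS23} obtained the factor $O(n^2 2^n)$ and asked whether exponential growth is necessary.

\begin{theorem}
\label{thm:monotone}
Let $\distD$ be any distribution of monotone valuations over $n$ items. Then
\[
4n^2 \cdot \brev \geq \bkrev{n}.
\]
\end{theorem}

Appendix~\ref{app:linear} lowers the factor in Theorem~\ref{thm:monotone} to $7n$ with some more work. The proofs of the two theorems above do not use it.

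\medskip
\noindent\textbf{Our Techniques.} Consider a buyer who values the grand bundle at $v$ and pays $p$. For each item, imagine a second buyer who wants only that item and values it at $2v$. The real buyer could copy the purchases of these $n$ imaginary buyers. They are so eager that copying them costs him at most $p/2$ in value. He does not copy them, so together they must pay at least $p/2$. Each of them faces a one-item problem with value $2v$, and therefore pays at most $2\,\brev$ in expectation.

\subsection{Related Work}

The closest work is~\cite{AKLS23}, whose menu gap builds on~\cite{HN19,PSW22}. We know of no other proof of their theorem. We take from them the model and the deviation in which the buyer purchases one entry for each item. What is new here is the rule for choosing those entries. It reduces the problem to $n$ one-item problems, so that no bins, representatives or menu gaps are needed.

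Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW15} first studied a buyer with unlimited purchases. Chawla, Teng and Tzamos~\cite{CTT19} showed that item pricing is an $O(\log n)$-approximation in that buy-many model for all monotone valuations. They also extract one price per item from the menu, and they also capture half of a payment by rescaling by a factor of two. Our doubling of the value is a version of the latter idea. Their item prices rest on the buyer's ability to purchase a lottery many times, which a buy-$n$ buyer lacks. As noted in~\cite{AKLS23}, their result gives the factor $O(n\log n)$ between buy-many revenue and bundling. For additive buyers, Theorem~\ref{thm:main} improves this to $4n$ as well.

Ben-Moshe, Hart and Nisan~\cite{BHN22} proved the bound $n\cdot\brev$ for mechanisms whose payment is monotone in the valuation, by comparison with a one-item problem. Our proof has the same outline, with the buy-$n$ constraint taking the place of monotone payments.

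\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} sets up the model and, for completeness, proves Myerson's theorem in the form we use. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:monotone} proves Theorem~\ref{thm:monotone}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries and Notation}
\label{sec:prelim}

We follow the model of~\cite{AKLS23}. A single buyer draws from $\distD$ a monotone valuation $x:2^{[n]}\to\R_{\geq0}$ with $x(\emptyset)=0$. An allocation $q\in[0,1]^n$ awards each item $j$ independently with probability $q_j$, and $x(q)$ is the expected value of the set awarded. If $x$ is additive with item values $x_1,\dots,x_n$, then $x(q)=\sum_j x_jq_j$. Throughout, $v=x([n])$ is the value of the grand bundle, and $y^+=\max\{y,0\}$.

A mechanism consists of a menu $\mech\subseteq\R_{\geq0}\times[0,1]^n$ of (price, allocation) entries, and a measurable choice of an entry $(p(x),q(x))\in\mech$ for each $x$ in the support of $\distD$. A buyer who purchases $q^1,\dots,q^m$ receives the allocation $\Lot(q^1,\dots,q^m)$, where
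\begin{equation}
\label{eq:lot}
\Lot(q^1,\dots,q^m)_j = 1-\prod_{i=1}^m (1-q^i_j) \geq q^\ell_j \qquad\text{for every } \ell\leq m.
\end{equation}
The mechanism is \emph{buy-$k$ incentive-compatible} if, for every $x$ in the support and every list $(p^1,q^1),\dots,(p^m,q^m)$ of $0\leq m\leq k$ entries, with repetitions allowed,
\begin{equation}
\label{eq:ic}
x(q(x))-p(x) \geq x\big(\Lot(q^1,\dots,q^m)\big)-\sum_{i=1}^m p^i.
\end{equation}
The case $m=0$ gives $p(x)\leq v$. The right side of~\eqref{eq:ic} is continuous in the entries, and the null entry $(0,\vec 0)$ contributes nothing to it. We may therefore assume that $\mech$ is closed and contains the null entry.

\subsection{Revenue Benchmarks}

\begin{itemize}
\item $\brev=\sup_{r\geq0} r\cdot\Pr[v\geq r]$ is the best revenue from a single price on the grand bundle.
\item $\bkrev{k}$ is the supremum of $\E[p(x)]$ over buy-$k$ incentive-compatible mechanisms.
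\end{itemize}
Allowing more purchases, or adaptive ones, only adds constraints on the seller. Our upper bounds thus hold for all $k\geq n$ and for adaptive buyers.

\subsection{Single-Item Buyers: An Intermediary}

\begin{definition}
\label{def:single}
For an item $j$ and a number $w\geq0$, fix an entry $(p^j(w),q^j(w))$ that maximizes $w q_j-p$ over all $(p,q)\in\mech$.
\end{definition}

This is the choice of a buyer who makes one purchase and values only item $j$, at $w$. A maximizer exists because entries priced above $w$ lose to the null entry and the remaining entries form a compact set. These buyers need not lie in the support of $\distD$, since we never apply~\eqref{eq:ic} to them.

\subsection{Selling One Item}

\begin{theorem}[Myerson~\cite{Myerson81}]
\label{thm:myerson}
Let $N\subseteq\R_{\geq0}\times[0,1]$ contain $(0,0)$. For each $w\geq0$, let $(t(w),a(w))$ maximize $wa-t$ over $(t,a)\in N$. Then every random variable $W\geq0$ satisfies $\E[t(W)]\leq\sup_{r\geq0} r\cdot\Pr[W\geq r]$.
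\end{theorem}

\begin{proof}
The utility $u(w)=wa(w)-t(w)$ is convex and $1$-Lipschitz, vanishes at $0$, and has subgradient $a(w)$ at $w$. So $a$ is nondecreasing and $u(w)=\int_0^w a(s)\,ds$. Let $r(z)=\inf\{s\geq 0: a(s)>z\}\in[0,\infty]$. Computing an area by horizontal slices,
\[
t(w)=\int_0^w \big(a(w)-a(s)\big)\,ds=\int_0^{a(w)} r(z)\,dz\leq\int_0^1 r(z)\,\ind[r(z)\leq w]\,dz,
\]
where $\infty\cdot0=0$. Hence $\E[t(W)]\leq\int_0^1 r(z)\Pr[W\geq r(z)]\,dz$, which is at most the supremum.
\end{proof}

\section{Bundling Is a $4n$-Approximation to the Buy-$n$ Revenue}
\label{sec:main}

Fix a buy-$n$ incentive-compatible mechanism. The first lemma compares each buyer with $n$ single-item buyers, and the second bounds what those buyers pay.

\begin{lemma}
\label{lem:pointwise}
Every additive $x$ in the support satisfies $p(x)\leq 2\sum_{j=1}^n p^j(2v)$.
\end{lemma}

\begin{lemma}
\label{lem:single}
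For every item $j$ and constant $c>0$, we have $\E[p^j(cv)]\leq c\cdot\brev$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, $\E[p(x)]\leq2\sum_j\E[p^j(2v)]\leq4n\cdot\brev$.
\end{proof}

\subsection{Copying the Single-Item Buyers: Proof of Lemma~\ref{lem:pointwise}}

\begin{proof}
Write $(p,q)=(p(x),q(x))$ and $(p^j,q^j)=(p^j(2v),q^j(2v))$. If $v=0$ then $p=0$, so assume $v>0$. The $j$-th single-item buyer could have chosen $(p,q)$. Thus $2v\,q^j_j-p^j\geq2v\,q_j-p$, and since $p^j\geq0$,
\begin{equation}
\label{eq:close}
q_j-q^j_j\leq\frac{p}{2v}.
\end{equation}
Buyer $x$ could have purchased all $n$ entries $(p^j,q^j)$. By~\eqref{eq:ic}, \eqref{eq:lot} and~\eqref{eq:close}, in that order,
\begin{equation}
\label{eq:copy}
p-\sum_j p^j \;\leq\; x(q)-x\big(\Lot(q^1,\dots,q^n)\big) \;\leq\; \sum_j x_j\,(q_j-q^j_j) \;\leq\; \frac{p}{2v}\sum_j x_j \;=\; \frac p2.
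\end{equation}
Hence $p\leq2\sum_j p^j$.
\end{proof}

\subsection{Single-Item Buyers Pay Little: Proof of Lemma~\ref{lem:single}}

\begin{proof}
Apply Theorem~\ref{thm:myerson} with $N=\{(p,q_j):(p,q)\in\mech\}$ and $W=cv$. The resulting bound is $\sup_r r\cdot\Pr[cv\geq r]=c\cdot\brev$.
\end{proof}

\section{Additivity Is Not Needed: Proof of Theorem~\ref{thm:monotone}}
\label{sec:monotone}

The following claim replaces the middle inequality of~\eqref{eq:copy}.

\begin{claim}
\label{cl:coupling}
For monotone $x$ and $q,q'\in[0,1]^n$, we have $x(q)-x(q')\leq v\sum_j(q_j-q'_j)^+$.
\end{claim}

\begin{proof}
Draw independent uniform $U_1,\dots,U_n\in[0,1]$, and let $A=\{j:U_j<q_j\}$ and $A'=\{j:U_j<q'_j\}$. Then $x(A)-x(A')\leq v\cdot\ind[A\not\subseteq A']$, and $\Pr[A\not\subseteq A']\leq\sum_j(q_j-q'_j)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Repeat the proof of Lemma~\ref{lem:pointwise} with single-item buyers of value $2nv$. Inequality~\eqref{eq:close} becomes $q_j-q^j_j\leq p/(2nv)$. By~\eqref{eq:ic}, \eqref{eq:lot} and Claim~\ref{cl:coupling},
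\[
p-\sum_j p^j\leq v\sum_j(q_j-q^j_j)^+\leq\frac p2.
\]
So $p(x)\leq2\sum_j p^j(2nv)$, and Lemma~\ref{lem:single} gives $\E[p(x)]\leq4n^2\cdot\brev$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A buyer who may make $n$ purchases can imitate $n$ single-item buyers, and this one deviation limits the seller to $O(n)$ times the bundling revenue. We leave two questions open.
\begin{itemize}
\item For additive buyers the worst-case ratio lies between $n$ and $4n$. What is the right constant?
\item The ratio can be exponential in a power of $n$ when $k\leq n^{1/2-\varepsilon}$~\cite{AKLS23}, and it is linear when $k\geq n$. How many purchases are needed to make it polynomial?
\end{itemize}

\appendix

\section{A Linear Factor Is Necessary}
\label{app:lower}

This example is due to Hart and Nisan~\cite{HN19}, up to normalization. Fix $H\geq2$. For each $j\in[n]$, with probability $H^{-j}$ the buyer values item $j$ at $H^j$ and all other items at $0$. With the remaining probability he values nothing.

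Offer each item $j$ alone at price $H^j$. No combination of entries gives positive utility, so selling each buyer the item he values is buy-$k$ incentive-compatible for every $k$. This earns $n$. A bundle price earns at most $\max_j H^j\sum_{i\geq j}H^{-i}\leq H/(H-1)$. The ratio therefore tends to $n$ as $H\to\infty$.

\section{A Linear Factor Suffices for Monotone Valuations}
\label{app:linear}

\begin{theorem}
\label{thm:linear}
Let $\distD$ be any distribution of monotone valuations over $n$ items. Then
\[
7n\cdot\brev\geq\bkrev{n}.
\]
\end{theorem}

We replace the union bound in Claim~\ref{cl:coupling} by the classical comparison between total variation and Hellinger distance (see, e.g.,~\cite{Tsybakov09}). Let $\theta(y)=\frac2\pi\arcsin\sqrt y$, which is a continuous increasing bijection of $[0,1]$.

\begin{claim}
\label{cl:hellinger}
For monotone $x$ and $q,q'\in[0,1]^n$,
\[
x(q)-x(q')\leq\frac{\pi v}{2}\Big(\sum_j\big((\theta(q_j)-\theta(q'_j))^+\big)^2\Big)^{1/2}.
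\]
\end{claim}

\begin{proof}
Replacing each $q'_j$ by $\min\{q_j,q'_j\}$ leaves the right side unchanged and, by Claim~\ref{cl:coupling}, does not increase $x(q')$. So assume $q'\leq q$, and put $\phi_j=\frac\pi2(\theta(q_j)-\theta(q'_j))$. Let $P$ and $P'$ be the distributions of the sets awarded under $q$ and $q'$. By independence,
\[
\rho:=\sum_{A\subseteq[n]}\sqrt{P(A)P'(A)}=\prod_j\Big(\sqrt{q_jq'_j}+\sqrt{(1-q_j)(1-q'_j)}\Big)=\prod_j\cos\phi_j.
\]
Since $|x(A)-v/2|\leq v/2$ for all $A$, the Cauchy--Schwarz inequality gives
\[
x(q)-x(q')\leq\frac v2\sum_A|P(A)-P'(A)|\leq\frac v2\sqrt{(2-2\rho)(2+2\rho)}=v\sqrt{1-\rho^2}.
\]
Finally, $1-\rho^2=1-\prod_j(1-\sin^2\phi_j)\leq\sum_j\phi_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a buy-$n$ incentive-compatible mechanism. For each $j$, consider the one-item menu $N_j=\{(p,\theta(q_j)):(p,q)\in\mech\}$. Maximizers exist as in Definition~\ref{def:single}. Let $t_j,a_j,u_j,r_j$ be the functions from Theorem~\ref{thm:myerson} and its proof. Let $R_j=r_j(Z)$, where $Z$ is uniform on $[0,1]$ and independent of $x$. Then $\Pr[R_j<s]\leq a_j(s)\leq\Pr[R_j\leq s]$, and integrating gives $u_j(w)=\E[(w-R_j)^+]$. Define $h_j(s)=\E\big[\ind[R_j\geq s]/R_j\big]$ for $s>0$, with $1/\infty=0$, and set $h_j(0)=0$.

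Fix $x$ in the support with $v>0$, and let $(p,q)$ be its entry. Let $(p^j,q^j)\in\mech$ be an entry with $p^j=t_j(v)$ and $\theta(q^j_j)=a_j(v)$. For every $w>0$ we have $w\theta(q_j)-p\leq u_j(w)$. Using $(1-y)^+\leq\min\{1,\frac1{4y}\}$ for $y\geq0$,
\[
\theta(q_j)\leq\frac pw+\E\Big[\Big(1-\frac{R_j}{w}\Big)^+\Big]\leq\frac pw+\Pr[R_j<v]+\frac w4\,h_j(v).
\]
Now $\Pr[R_j<v]\leq a_j(v)=\theta(q^j_j)$, so taking the infimum over $w$ gives $\theta(q_j)-\theta(q^j_j)\leq\sqrt{p\,h_j(v)}$. By~\eqref{eq:ic}, \eqref{eq:lot}, Claim~\ref{cl:hellinger} and the AM--GM inequality,
\[
p-\sum_j t_j(v)\leq\frac{\pi v}{2}\Big(p\sum_j h_j(v)\Big)^{1/2}\leq\frac p2+\frac{\pi^2}{8}\sum_j v^2h_j(v).
\]
Thus $p(x)\leq2\sum_j t_j(v)+\frac{\pi^2}{4}\sum_j v^2h_j(v)$, which also holds when $v=0$.

Theorem~\ref{thm:myerson} gives $\E[t_j(v)]\leq\brev$. For every $0<r<\infty$,
\[
\E\big[v^2\,\ind[v\leq r]\big]\leq\int_0^r2s\Pr[v\geq s]\,ds\leq2r\cdot\brev.
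\]
Divide by $r$ and average over $r=R_j$. The values $R_j\in\{0,\infty\}$ contribute nothing to $h_j$, so $\E[v^2h_j(v)]\leq2\,\brev$. Altogether $\E[p(x)]\leq(2+\pi^2/2)\,n\cdot\brev\leq7n\cdot\brev$.
\end{proof}

\end{document}
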